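# Robust Decision Aggregation with Many Experts and Higher-order Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an agent who consults $n$ experts about an unknown state with $m$ possible values. The experts receive conditionally independent signals and may differ arbitrarily in expertise. The agent knows neither the prior nor the signal distributions, and is evaluated by minimax regret against an omniscient benchmark. Forecasts alone are known to be useless in the worst case when $n$ is large. We determine the growth rate of the regret, for every $m$ and $d$, when the agent can also elicit expectations about other experts up to order $d$.

With two states, second-order information reduces the regret from $1/2-o(1)$ to $\Theta(1/n)$. A closed-form aggregator attains this rate using one peer prediction per expert, with no assumption on signal strength. With $m\ge3$ states, the regret stays bounded away from zero for every order $d\le m$, even for homogeneous experts. It is exactly zero at order $m+1$. We also show that second-order information gives vanishing regret for any fixed number of states when likelihood ratios are bounded.

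## 1 Introduction

Forty engineers separately inspect a bridge, and each reports a 30% chance of structural damage. The city must decide whether to close it. If the engineers started from a base rate of 20%, each of them has found evidence of damage, and together they make damage almost certain. If they started from 40%, the bridge is almost certainly sound. A city official who does not know the base rate cannot tell these cases apart, and hiring more engineers does not help.

Now suppose each engineer also predicts the average report of her colleagues, and each answers 22%. Every engineer thinks she has seen worse news than the others will, which points to a low base rate. The engineers differ in skill, however, and an error in the base rate is counted once per engineer when their evidence is combined. Our question is: *can predictions about peers make an ignorant agent as good as an omniscient one, uniformly over information structures, and how many orders of prediction does this take?*

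Two extremes have been studied. In an infinite population, second-order information identifies the state under regularity conditions [13, 3]. With two experts, Pan, Chen, and Kong [11] and Kong [8] quantify its value in the robust paradigm of Arieli, Babichenko, and Smorodinsky [1], and find that a constant regret remains. Pan et al. leave more experts and richer signals as future directions. We take up both.

### 1.1 Summary of Results

Our experts report probabilistic forecasts. A report of order two is an expert's expectation of another expert's forecast. A report of order three is her expectation of a report of order two, and so on. Let $R_n(m,d)$ be the minimax regret over all conditionally independent information structures when reports up to order $d$ are available. Our main result is that, for fixed $m\ge2$ and $d\ge1$, as $n\to\infty$,

$$
R_n(m,d)=\begin{cases}0 & \text{if } d\ge m+1,\\ \Theta(1/n) & \text{if } d=m=2,\\ \Theta(1) & \text{otherwise.}\end{cases}
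$$

Table 1 gives the individual bounds. All lower bounds hold for random aggregators and homogeneous experts. All upper bounds use deterministic aggregators, allow heterogeneous experts, and hold for every utility function with values in $[0,1]$.

**Table 1.** Minimax regret by number of states and order of information.

| States | Order | Regret | Vanishes? | Theorem |
|---|---|---|---|---|
| $m=2$ | $1$ | $1/2-o(1)$ | No | 3.1, after [1] |
| $m=2$ | $2$ | $\left[\frac1{300n},\frac{12}{n-1}\right]$ | Yes | 4.1, 4.3 |
| $m=3$ | $2$ | $\ge 1/4-o(1)$ | No | 5.1 |
| $m\ge3$ | $\le m$ | $\ge c_m>0$ | No | 5.2 |
| any $m<n$ | $m+1$ | $0$ | Yes | 5.4 |
| any $m$, bounded signals | $2$ | $O(m^2\log n/\sqrt n)$ | Yes | 6.1 |

**Two states.** Let $x_i$ be expert $i$'s forecast and $y_i$ her prediction of the others' average forecast. The agent computes the log-odds

$$\sum_i\operatorname{logit}x_i-\Big(1-\frac1n\Big)\sum_i\operatorname{logit}y_i .$$

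The resulting probability is within $6/(n-1)$ of the omniscient posterior in expectation. This holds for every prior and every mixture of strong, weak and uninformative experts. In particular, the guarantee does not rely on the crowd knowing the state. To our knowledge, it is the first vanishing regret bound that is uniform over all conditionally independent structures.

**Three or more states.** One additional state destroys this guarantee. The order needed for vanishing regret is exactly $m+1$. At that order the agent recovers the omniscient posterior exactly, and only one expert has to answer the higher-order questions.

**Extension: bounded signals.** The negative results use signals that rule out some states. If likelihood ratios are bounded, a linear program on the second-order reports achieves vanishing regret for any fixed $m$.

### 1.2 Related Work

The regret paradigm is due to Arieli et al. [1]. They show that with many conditionally i.i.d. experts, no aggregator of forecasts asymptotically beats the constant forecast $1/2$. For two experts, Guo et al. [7] and Chen, Peng, and Tang [4] give nearly optimal aggregators of forecasts. Pan et al. [11] add second-order information to the decision version, where two experts report recommendations and predict each other's recommendation.

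The closest work is Kong [8], who studies our reports with a binary state. She observes that a peer prediction is an affine function of the forecast, and she uses averaged peer predictions as a proxy for the prior. Our binary aggregator builds on both ideas. She obtains constant regret bounds for two experts, vanishing regret for many *homogeneous* experts, and vanishing regret as the order tends to infinity. We handle heterogeneous crowds, find the optimal rate, and show that a finite order gives zero regret.

Chen, Mueller-Frank, and Pai [3] recover the state from second-order expectations for any finite number of states, and they allow limited correlation. Their theorems fix a structure satisfying absolute continuity, distinctness and rank conditions, and then let the population grow. Our lower bounds show that such a guarantee cannot be uniform over all conditionally independent structures once $m\ge3$. Theorem 6.1 gives a uniform version for bounded signals, without distinctness or rank conditions. They also show that no finite order suffices for finite populations with general information structures. Frongillo et al. [5] study the order of queries in a different model, where the target is a sum of independent, partially shared signals.

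Samet [14] shows that iterated expectations converge to the common prior; see also Golub and Morris [6]. Libgober [9] recovers the prior as an eigenvector of the matrix in our Lemma 2.1, given homogeneous experts' full beliefs about their peers. Theorem 5.4 combines this eigenvector viewpoint with a Krylov-subspace argument. Practical aggregators based on peer predictions include [10, 12, 13, 15]. Among them, Peker and Wilkening [12] estimate the prior from peer predictions and then extremize away from it.

## 2 Problem Statement

There are $n\ge2$ experts and a set $\Omega$ of $m\ge2$ states. An *information structure* $\pi$ consists of a full-support prior $\mu$ on $\Omega$ and, for each expert $i$, distributions $P_i(\cdot\mid\omega)$ on a finite signal set. The signals $s_1,\dots,s_n$ are independent given the state $\omega$. Experts are *homogeneous* if $P_i$ does not depend on $i$.

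The experts know $\pi$ and report truthfully. Expert $i$'s *forecast* is the row vector $x_i=\pi(\cdot\mid s_i)$. By Bayes' rule (see [2]), the posterior given all signals is

$$p^*(\omega)\ \propto\ \mu(\omega)^{1-n}\prod_{i=1}^n x_i(\omega).\tag{1}$$

**Benchmark and regret.** The agent chooses an action in $\Omega$ and wants it to match the state. The benchmark knows $\pi$, sees all signals, and chooses $a^*\in\arg\max p^*$. The loss of a possibly random aggregator $f$ is

$$L(f,\pi)=\Pr[a^*=\omega]-\Pr[f=\omega].$$

Its *regret* is $\sup_\pi L(f,\pi)$.

**Higher-order information.** A *chain* is a sequence $I=(i_1,\dots,i_t)$ of experts in which consecutive entries differ. Its report, which has *order* $t$, is defined by

$$x_{(i)}=x_i,\qquad x_{(i_1,\dots,i_t)}=\mathbb E\big[x_{(i_2,\dots,i_t)}\mid s_{i_1}\big].$$

Our second-order aggregators use only the forecasts and the *peer predictions*

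$$y_i=\frac1{n-1}\sum_{j\ne i}x_{(i,j)} .$$

**Robust aggregation.** We define $R_n(m,d)$ as the infimum of the regret over aggregators that see all reports of order at most $d$ and nothing else. It is non-increasing in $d$.

We will use two elementary lemmas throughout. Their proofs are in Appendix A.

**Lemma 2.1.** *Let $M_j(\omega,\omega')=\mathbb E[x_j(\omega')\mid\omega]$. Then $M_j$ is a stochastic matrix, and*

$$\mu(\omega)M_j(\omega,\omega')=\mathbb E[x_j(\omega)x_j(\omega')].$$

*In particular, $M_j$ has a positive diagonal and is reversible with respect to $\mu$. Moreover, $x_{(i_1,\dots,i_t)}=x_{i_1}M_{i_2}\cdots M_{i_t}$.*

**Lemma 2.2.**

*(a) For any utility function with values in $[0,1]$, best-responding to an estimate $\hat p$ loses at most $\mathbb E\|\hat p-p^*\|_1$ relative to best-responding to $p^*$.*

*(b) Suppose a signal profile $s$ produces the same reports of order at most $d$ under $\pi$ and $\pi'$. Suppose that states $a\neq b$ satisfy $\pi(a,s)\ge\pi(\omega,s)+g$ for all $\omega\ne a$, and $\pi'(b,s)\ge\pi'(\omega,s)+g$ for all $\omega\neq b$. Then $R_n(m,d)\ge g/2$.*

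## 3 Warm-up: First-order Forecasts

We begin with two states and explain our choice of reports. The following is the decision version of [1, Theorem 4], and we do not claim it as new. It shows that the recommendations and predictions of [11] are not enough for a large crowd, even when forecasts are added. The proof is in Appendix B.

**Theorem 3.1.** *Let $m=2$. Suppose each expert reports her forecast, recommends the state she finds more likely, and predicts every peer's recommendation. Then the minimax regret tends to $1/2$ as $n\to\infty$. In particular, $R_n(2,1)\to1/2$.*

A fair coin already guarantees $1/2$. The difficulty is that informative experts may always make the same recommendation. We therefore turn to predictions of *forecasts*.

## 4 Two States

In this section $\Omega=\{0,1\}$, and we identify $\mu,x_i,y_i,p^*$ with the probabilities they assign to state 1. The proofs are in Appendix C. We first give the lower bound.

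**Theorem 4.1.** *For every $n\ge2$, $R_n(2,2)\ge 1/(300n)$.*

To design an aggregator, we measure expert $i$'s expertise by the share of variance she explains. Define

$$\rho_i=\frac{\operatorname{Var}(x_i)}{\mu(1-\mu)}\in[0,1],\qquad \rho=\sum_i\rho_i,\qquad r_i=\frac{\rho-\rho_i}{n-1}.$$

The next lemma restates an observation of Kong [8].

**Lemma 4.2.** $y_i=\mu+r_i(x_i-\mu)$.

A peer prediction is thus a forecast shrunk toward the prior. This suggests using the peer predictions in place of the prior in (1).

**The log-odds aggregator.** If some $x_i\in\{0,1\}$, that expert knows the state and we set $\hat p=x_i$. Otherwise, with $\operatorname{logit}z=\log\frac z{1-z}$, we set

$$\operatorname{logit}\hat p=\sum_{i=1}^n\operatorname{logit}x_i-\frac{n-1}{n}\sum_{i=1}^n\operatorname{logit}y_i .$$

The aggregator $f_{log}$ chooses state 1 if and only if $\hat p\ge1/2$.

**Theorem 4.3.** *For every $n\ge2$ and every information structure with two states,*

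$$\mathbb E|\hat p-p^*|\ \le\ \frac{\rho^{3/2}\,2^{-\rho/4}}{n-1}\ \le\ \frac6{n-1}.$$

*Hence $f_{log}$ has regret at most $12/(n-1)$, and $R_n(2,2)=\Theta(1/n)$.*

The two factors in the bound reflect two regimes. When the total expertise $\rho$ is moderate, the $r_i$ are of order $1/n$. The peer predictions are then close enough to the prior to survive the exponent $n-1$ in (1). When $\rho$ is large, they may be far from the prior, but the gap between forecasts and predictions reveals the state with exponentially small error. The proof treats both regimes with one Cauchy–Schwarz inequality.

Under the squared loss of [1, 8], the regret of the forecast $\hat p$ is $\mathbb E(\hat p-p^*)^2\le6/(n-1)$. Without peer predictions, the optimal regret under that loss tends to $1/4$ [1].

## 5 Three or More States

The proofs for this section are in Appendix D.

### 5.1 A Negative Result: Order $m$ Is Not Enough

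**Theorem 5.1.** $\liminf_{n\to\infty}R_n(3,2)\ge1/4$.

In the proof, the agent has to distinguish states $a$ and $b$. A third state $c$ has vanishing prior, but it shares a rare signal with $b$. An expert who sees that signal mostly believes in $c$, so the possibility of the signal barely moves anyone's peer prediction. The benchmark, in contrast, learns a great deal from the fact that nobody has seen it.

Further states can hide this evidence from further orders.

**Theorem 5.2.** *For every $m\ge3$ there is $c_m>0$ such that $R_n(m,m)\ge c_m$ for all sufficiently large $n$.*

The proof reduces the problem to one about Markov chains, through the following lemma.

**Lemma 5.3.** *Let $M$ be a stochastic matrix with diagonal entries at least $1/2$, reversible with respect to a full-support prior $\mu$. In state $\omega$, let each expert see the unordered pair $\{\omega,\omega'\}$ with probability $2M(\omega,\omega')$ for each $\omega'\ne\omega$, and otherwise be told $\omega$. Then the forecast after seeing a pair is uniform on that pair, and $M_j=M$ for all $j$.*

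We construct two such chains that differ by a rank-one matrix. Started from the uniform distribution on $\{a,b\}$, they have the same distribution for $m-1$ steps. Their stationary odds of $a$ to $b$ differ by $\Theta(1/n)$, which is enough to reverse the benchmark's decision.

### 5.2 Order $m+1$ Is Enough

One more order closes the gap completely.

**The invariant-subspace aggregator.** The aggregator $f_{inv}$ uses chains that start with expert 1 and involve only experts $1,\dots,m+1$. For a chain $I$, write $Ij$ for $I$ with $j$ appended.

1. Start with $B=\{(1)\}$. While there is a chain $Ij$ with $I\in B$ whose report lies outside $V=\operatorname{span}\{x_J:J\in B\}$, add it to $B$.
2. Choose $j\le m+1$ that is not the last entry of any chain in $B$. The reports $x_{Ij}=x_IM_j$ for $I\in B$ determine the action of $M_j$ on $V$. Compute $\nu=\lim_{t\to\infty}x_1M_j^t$.
3. Set $\hat p\propto\nu^{1-n}\prod_ix_i$ on the states where $\prod_i x_i>0$, and set $\hat p=0$ elsewhere. Best-respond to $\hat p$.

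**Theorem 5.4.** *If $n\ge m+1$, then $f_{inv}$ is well defined, uses only reports of order at most $m+1$, and satisfies $\hat p=p^*$ with probability one. Thus $R_n(m,m+1)=0$. For every $n\ge2$, we also have $R_n(m,2m+1)=0$.*

Besides the forecasts, $f_{inv}$ reads at most $m^2$ reports, all from expert 1. Theorems 3.1, 4.1, 4.3, 5.2 and 5.4 together give the classification in Section 1.1.

## 6 Extension: Bounded Signals

Call a structure *$\Lambda$-bounded* if $P_i(s\mid\omega)\le\Lambda P_i(s\mid\omega')$ for all $i,s,\omega,\omega'$. We show that second-order information then suffices for any fixed number of states. The idea is to find a well-spread average of the experts whose forecast nearly equals its peer prediction. Such an average is nearly stationary for the matrices $M_j$ on average, so it is close to the prior.

**The balancing aggregator.** The aggregator $f_{bal}$ chooses a probability vector $w\in\mathbb R^n$ minimizing

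$$\Theta(w)=\max_{\omega}\frac{\left|\sum_iw_i\,(x_i(\omega)-y_i(\omega))\right|}{x_1(\omega)}+\max_iw_i .$$

This is a linear program and does not require knowing $\Lambda$. The aggregator sets $\nu=\sum_iw_iy_i$ and best-responds to $\hat p\propto\nu^{1-n}\prod_ix_i$.

**Theorem 6.1.** *For every $\Lambda\ge1$ there is a constant $C_\Lambda$ such that, for all $m,n\ge2$ and every $\Lambda$-bounded structure,*

$$L(f_{bal},\pi)\le\mathbb E\|\hat p-p^*\|_1\le C_\Lambda\,\frac{m^2\log n}{\sqrt n}.$$

The proof is in Appendix E. The bound does not depend on the prior or on how well the states are separated.

## 7 Conclusion and Discussion

We have determined which orders of expectations allow robust aggregation in a large crowd of conditionally independent experts. For a binary question, one peer prediction per expert gives the optimal second-order rate $\Theta(1/n)$. For $m\ge3$ states, order $m+1$ is necessary and sufficient, while bounded signals bring the required order back down to two.

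Several questions remain. We have not optimized $c_m$, which decreases with $m$ in our construction. We do not claim that the rate in Theorem 6.1, or the rate $1/n$ under squared loss, is tight. The aggregator $f_{inv}$ asks about named peers, and we do not know whether iterated expectations of averages suffice for heterogeneous experts. Finally, all our results assume exact Bayesian reports, and their stability under reporting noise deserves study.

## References

[1] I. Arieli, Y. Babichenko, and R. Smorodinsky. Robust forecast aggregation. *PNAS* 115(52), 2018. arXiv:1710.02838.

[2] R. F. Bordley. A multiplicative formula for aggregating probability assessments. *Management Science* 28(10), 1982.

[3] Y.-C. Chen, M. Mueller-Frank, and M. M. Pai. The wisdom of the crowd and higher-order beliefs. arXiv:2102.02666.

[4] Z. Chen, C. Peng, and W. Tang. Prior-agnostic robust forecast aggregation. arXiv:2604.24517.

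[5] R. Frongillo, M. Monroe, E. Neyman, and B. Waggoner. Robust forecast aggregation via additional queries. arXiv:2512.05271.

[6] B. Golub and S. Morris. Expectations, networks, and conventions. arXiv:2009.13802.

[7] Y. Guo, J. D. Hartline, Z. Huang, Y. Kong, A. Shah, and F.-Y. Yu. Algorithmic robust forecast aggregation. *EC*, 2025.

[8] Y. Kong. Peer expectation in robust forecast aggregation: The possibility/impossibility. arXiv:2402.06062.

[9] J. Libgober. Identifying wisdom (of the crowd): A regression approach. arXiv:2105.07097.

[10] A. B. Palley and J. B. Soll. Extracting the wisdom of crowds when information is shared. *Management Science* 65(5), 2019.

[11] Y. Pan, Z. Chen, and Y. Kong. Robust decision aggregation with second-order information. arXiv:2311.14094.

[12] C. Peker and T. Wilkening. Robust recalibration of aggregate probability forecasts using meta-beliefs. NYU Abu Dhabi Working Paper 0102, 2024.

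[13] D. Prelec, H. S. Seung, and J. McCoy. A solution to the single-question crowd wisdom problem. *Nature* 541, 2017.

[14] D. Samet. Iterated expectations and common priors. *Games and Economic Behavior* 24, 1998.

[15] T. Wilkening, M. Martinie, and P. D. L. Howe. Hidden experts in the crowd: Using meta-predictions to leverage expertise in single-question prediction problems. *Management Science* 68(1), 2022.

## A Missing Proofs in Section 2

### A.1 Proof of Lemma 2.1

The rows of $M_j$ are averages of probability vectors. The law of $s_j$ given $\omega$ has density $x_j(\omega)/\mu(\omega)$ with respect to the marginal law of $s_j$, which gives the displayed identity. For $j\neq i$, conditional independence gives

$$\mathbb E[x_j\mid s_i]=\sum_\omega x_i(\omega)\,\mathbb E[x_j\mid\omega]=x_iM_j.$$

The product formula follows by induction on $t$. ∎

### A.2 Proof of Lemma 2.2

(a) Let $a^*$ and $\hat a$ be best responses to $p^*$ and $\hat p$ under a utility $u$. Put $D(\omega)=u(a^*,\omega)-u(\hat a,\omega)\in[-1,1]$. Since $\hat p\cdot D\le0$, the loss given the signals is $p^*\cdot D\le(p^*-\hat p)\cdot D\le\|p^*-\hat p\|_1$.

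(b) On the common reports, the aggregator plays one of $a,b$ with probability at most $1/2$. In the structure where that action is best, profile $s$ contributes at least $g/2$ to the loss. Every other profile contributes a non-negative amount. ∎

## B Missing Proofs in Section 3

### B.1 Proof of Theorem 3.1

Fix $\lambda>1$ and an integer $N$, and let $\theta_k=\lambda^k/(1+\lambda^k)$. For $k=1,\dots,N$, let $\pi_k$ have homogeneous signals in $\{L,H\}$, with $P(H\mid0)=\theta_k$ and $P(H\mid1)=\theta_{k+1}$.

Choose the prior so that the posterior odds of state 1 after $L$ are $\lambda$. The odds after $H$ are then $\lambda^2$. The prior odds lie in between, so each state has prior at least $1/(1+\lambda^2)$. Every expert always recommends 1 and predicts that all others do so.

State 1 of $\pi_k$ and state 0 of $\pi_{k+1}$ induce the same distribution of reports. An aggregator's conditional error probabilities in these two cases therefore sum to 1. Its average error over $\pi_1,\dots,\pi_N$ is at least $\frac{N-1}{N(1+\lambda^2)}$.

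The benchmark's error in each $\pi_k$ tends to 0 as $n\to\infty$. Letting $\lambda\to1$ and $N\to\infty$ gives the lower bound. A fair coin gives the upper bound. ∎

## C Missing Proofs in Section 4

### C.1 Proof of Theorem 4.1

Consider homogeneous experts who see a signal $s$ with probability $\alpha$ in state 1 and $\beta$ in state 0, and who otherwise learn the state. If $x$ is the forecast after $s$, the second-order report after $s$ is

$$x(\alpha x+1-\alpha)+(1-x)\beta x=x-x(1-x)(\alpha-\beta).$$

If everyone sees $s$, the benchmark's odds are $\frac{x}{1-x}(\alpha/\beta)^{n-1}$.

Let $\delta=1/(2n)$. Take $(\alpha,\beta)=(1,1-\delta)$ in $\pi$ and $(\alpha,\beta)=(1-\delta,1-2\delta)$ in $\pi'$. For any $x\in(0,1)$, we can choose the two priors so that the forecast after $s$ is $x$ in both structures. Since $\alpha-\beta$ is the same, all reports of order at most two agree when everyone sees $s$.

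The ratio of the benchmark's odds under $\pi'$ and $\pi$ is

$$\kappa^2:=\left(\frac{(1-\delta)^2}{1-2\delta}\right)^{n-1}\ge1+(n-1)\delta^2\ge1+\frac1{8n}.$$

Choose $x$ so that these odds are $\kappa$ and $1/\kappa$. In both structures, the all-$s$ profile has probability at least $(1-1/n)^n\ge1/4$. Lemma 2.2(b) therefore applies with

$$g=\frac14\cdot\frac{\kappa-1}{\kappa+1}\ge\frac14\cdot\frac1{33n}.$$

This gives $R_n(2,2)\ge1/(264n)$. ∎

### C.2 Proof of Lemma 4.2

By Lemma 2.1,

$$\mathbb E[x_j\mid\omega=1]=\frac{\mathbb E[x_j^2]}{\mu}=\mu+(1-\mu)\rho_j,\qquad \mathbb E[x_j\mid\omega=0]=\frac{\mathbb E[x_j(1-x_j)]}{1-\mu}=\mu(1-\rho_j).$$

Hence $x_{(i,j)}=\mu+\rho_j(x_i-\mu)$. Averaging over $j\ne i$ gives the claim. ∎

### C.3 Proof of Theorem 4.3

If some $\rho_i=1$, then $x_i\in\{0,1\}$ always and $\hat p=p^*$. So assume that all $\rho_i<1$. Define

$$u_i=\frac{x_i}{\mu},\qquad v_i=\frac{1-x_i}{1-\mu},\qquad U_i=\frac{y_i}{\mu},\qquad V_i=\frac{1-y_i}{1-\mu}.$$

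By Lemma 4.2, $U_i=1-r_i+r_iu_i>0$ and $V_i=1-r_i+r_iv_i>0$. Write $u,v,U,V$ for the products over all $i$.

Let $\mathbb E^\circ$ be expectation under the *product of the marginal laws* of the signals, and let $\|\cdot\|$ be the corresponding $L^2$ norm. The functions $u_i$ and $v_i$ are the densities of $s_i$ in states 1 and 0. Each of $u_i,v_i,U_i,V_i$ has mean one, and

$$\mathbb E^\circ[u_iv_i]=1-\rho_i,\qquad \mathbb E^\circ(u_i-v_i)^2=\frac{\rho_i}{\mu(1-\mu)}.\tag{2}$$

**Step 1: a change of measure.** For $\sigma(t)=1/(1+e^{-t})$, we have

$$|\sigma(s)-\sigma(t)|=\frac{|\sinh\frac{s-t}2|}{2\cosh\frac s2\cosh\frac t2}\le\sqrt{\sigma(s)(1-\sigma(s))}\ \Big|\sinh\frac{s-t}2\Big|.$$

When all $x_i\in(0,1)$, equation (1) gives $\operatorname{logit}p^*-\operatorname{logit}\hat p=(1-\frac1n)\log(U/V)$. Therefore

$$|\hat p-p^*|\le\sqrt{p^*(1-p^*)}\ \frac{|U-V|}{2\sqrt{UV}}.$$

This also holds when some $x_i\in\{0,1\}$, since then $\hat p=p^*$.

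The true law of the signals has density $Z=\mu u+(1-\mu)v$, and $Z\sqrt{p^*(1-p^*)}=\sqrt{\mu(1-\mu)uv}$. Also,

$$\frac{|U-V|}{\sqrt{UV}}=\big|\sqrt U-\sqrt V\big|\left(\frac1{\sqrt U}+\frac1{\sqrt V}\right).$$

The Cauchy–Schwarz inequality now gives

$$\mathbb E|\hat p-p^*|\le\frac{\sqrt{\mu(1-\mu)}}2\ \big\|\sqrt U-\sqrt V\big\|\left(\Big\|\sqrt{uv/U}\Big\|+\Big\|\sqrt{uv/V}\Big\|\right).\tag{3}$$

**Step 2: the first norm.** For $a_i\in[0,1]$ we have $1-\prod a_i\le\sum(1-a_i)$. Taking $a_i=\mathbb E^\circ\sqrt{U_iV_i}$ gives

$$\big\|\sqrt U-\sqrt V\big\|^2=2-2\prod_i a_i\le\sum_i\mathbb E^\circ\big(\sqrt{U_i}-\sqrt{V_i}\big)^2.$$

Since $\mu U_i+(1-\mu)V_i=1$, we have $\sqrt{U_i}+\sqrt{V_i}\ge1$. Hence $|\sqrt{U_i}-\sqrt{V_i}|\le|U_i-V_i|=r_i|u_i-v_i|$. By (2) and $r_i\le\rho/(n-1)$,

$$\mu(1-\mu)\big\|\sqrt U-\sqrt V\big\|^2\le\sum_ir_i^2\rho_i\le\frac{\rho^3}{(n-1)^2}.\tag{4}$$

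**Step 3: the other two norms.** The map $z\mapsto z/(1-r_i+r_iz)$ is concave on $[0,\infty)$. By (2), $\mathbb E[v_i\mid\omega=1]=1-\rho_i$. Jensen's inequality gives

$$\mathbb E^\circ\Big[\frac{u_iv_i}{V_i}\Big]=\mathbb E\Big[\frac{v_i}{1-r_i+r_iv_i}\,\Big|\,\omega=1\Big]\le\frac{1-\rho_i}{1-r_i\rho_i}=:b_i.$$

Conditioning on $\omega=0$ instead gives $\mathbb E^\circ[u_iv_i/U_i]\le b_i$.

Relabel the experts so that $\rho_1\ge\dots\ge\rho_n$. Then

$$(n-1)(1-r_i)=\sum_{j\ne i}(1-\rho_j)\ge(n-i)(1-\rho_i).$$

Using $1+z\ge2^z$ on $[0,1]$, we obtain

$$\frac1{b_i}=1+\frac{\rho_i(1-r_i)}{1-\rho_i}\ge1+\rho_i\frac{n-i}{n-1}\ge2^{\rho_i(n-i)/(n-1)}.$$

Both $\rho_i$ and $\frac{n-i}{n-1}$ are non-increasing in $i$, and the latter averages to $1/2$. Chebyshev's sum inequality gives $\sum_i\rho_i\frac{n-i}{n-1}\ge\rho/2$. Thus $\prod_ib_i\le2^{-\rho/2}$, and each of the last two norms in (3) is at most $2^{-\rho/4}$.

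**Conclusion.** Combining this with (3) and (4) yields $\mathbb E|\hat p-p^*|\le\rho^{3/2}2^{-\rho/4}/(n-1)$. The numerator is largest at $\rho=6/\ln2$, where it is less than $5.7$. The regret bound follows from Lemma 2.2(a), because the $\ell_1$ distance between the two distributions is $2|\hat p-p^*|$. ∎

## D Missing Proofs in Section 5

### D.1 Proof of Theorem 5.1

Let $\delta=n^{-3/4}$ and $\tau=n^{-1/2}$. Let $\pi$ be the following homogeneous structure.

| State | Prior, up to normalization | Signal $s$ | Signal $s'$ | Signal $s''$ |
|---|---|---|---|---|
| $a$ | $\frac1{1-\delta\tau}$ | $1-\delta\tau$ | $\delta\tau$ | $0$ |
| $b$ | $\frac1{1-\delta}$ | $1-\delta$ | $0$ | $\delta$ |
| $c$ | $\frac{\delta(1-\tau)}{\tau(1-\delta)}$ | $0$ | $0$ | $1$ |

The forecasts after $s,s',s''$ are $x=(\frac12,\frac12,0)$, $(1,0,0)$ and $(0,\tau,1-\tau)$. The second-order report after $s$ is

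$$\Big(1-\frac{\delta\tau+\delta}2\Big)x+\frac\delta2\,(\tau,\ \tau,\ 1-\tau).$$

Both reports after $s$ are symmetric in $a$ and $b$. They are therefore unchanged in the structure $\pi'$ obtained by exchanging $a$ and $b$.

Since $\delta/\tau\to0$, we have $\mu(a),\mu(b)\to1/2$. Under $\pi$, the all-$s$ profile has the following joint probabilities:

- with $a$: $\mu(a)(1-\delta\tau)^n\to1/2$;
- with $b$: $\mu(b)(1-\delta)^n\to0$;
- with $c$: zero.

Under $\pi'$ the roles of $a$ and $b$ are reversed. Lemma 2.2(b) applies with $g=1/2-o(1)$. ∎

### D.2 Proof of Lemma 5.3

The probabilities of the pairs sum to $2(1-M(\omega,\omega))\le1$, so the structure is valid. Reversibility says that the pair $\{\omega,\omega'\}$ has the same joint probability with $\omega$ as with $\omega'$. The forecast is thus uniform on the pair. For $\omega'\ne\omega$, it follows that $M_j(\omega,\omega')=2M(\omega,\omega')\cdot\frac12$. The diagonals agree because both matrices are stochastic. ∎

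### D.3 Proof of Theorem 5.2

Let $k=m-3\ge0$ and $\Omega=\{a,b,c,e_1,\dots,e_k\}$. Fix distinct numbers $\lambda_1,\dots,\lambda_k\in(1/2,1)$.

**Step 1: the parameters.** For $\eta>0$, consider the linear system

$$(2\beta-1)+\sum_{j=1}^k\gamma_j\lambda_j^t+\eta(t+1)=0,\qquad t=0,\dots,k.\tag{5}$$

In the unknowns $(2\beta-1,\gamma)$, its matrix is Vandermonde with nodes $1,\lambda_1,\dots,\lambda_k$. It has a unique solution $(\beta^\circ,\gamma^\circ)$, and $(2\beta^\circ-1,\gamma^\circ)$ is proportional to $\eta$. Fix $\eta$ small enough that

$$\tfrac14<\beta^\circ<\tfrac34,\qquad\sum_j|\gamma_j^\circ|<1.\tag{6}$$

We claim that every $\gamma_j^\circ$ is nonzero. Combine the equations (5) using the coefficients of the polynomial $q(z)=(z-1)\prod_{l\ne j}(z-\lambda_l)$, which has degree $k$. The result is $\gamma_j^\circ q(\lambda_j)+\eta q'(1)=0$. Since $q'(1)\ne0$, the claim follows.

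Let $h_j=b$ if $\gamma_j^\circ>0$, and let $h_j=a$ otherwise. From now on, $(\beta,\gamma)$ ranges over a neighborhood of $(\beta^\circ,\gamma^\circ)$ on which the inequalities (6) hold and the signs of the $\gamma_j$ do not change.

**Step 2: two Markov chains.** For small $\varepsilon>0$, define $M$ and $M'$ by the following transition probabilities.

| | $a\to b$ | $b\to a$ | $a\to c$ | $c\to a$ | $b\to c$ | $c\to b$ |
|---|---|---|---|---|---|---|
| $M$ | $\frac12-4\varepsilon$ | $\frac12-(4-\beta)\varepsilon$ | $\varepsilon$ | $\eta\varepsilon$ | $0$ | $0$ |
| $M'$ | $\frac12-2\varepsilon$ | $\frac12-(3-\beta)\varepsilon$ | $0$ | $0$ | $\varepsilon$ | $2\eta\varepsilon$ |

In both chains, $h_j\to e_j$ has probability $|\gamma_j|\varepsilon$ and $e_j\to h_j$ has probability $1-\lambda_j$. All other off-diagonal entries are zero.

By (6), all diagonal entries are at least $1/2$. Each chain moves in both directions along the edges of a spanning tree, so it is reversible. Let $\mu,\mu'$ be the stationary distributions, and let $\pi,\pi'$ be the structures given by Lemma 5.3.

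For a row vector $v$, put $\psi(v)=v(a)-v(b)+\eta v(c)$. Comparing the rows of $M$ and $M'$ gives

$$vM'-vM=\varepsilon\,\psi(v)\cdot(-1,2,-1,0,\dots,0).\tag{7}$$

**Step 3: matching the reports.** Let $x=(\frac12,\frac12,0,\dots,0)$, $v_t=xM^t$ and $D_t=v_t(a)-v_t(b)$. At $\varepsilon=0$ we have $xM=x$. Hence $v_t=x+O(\varepsilon)$ for $t\le m$.

Up to $O(\varepsilon^2)$, the net flows of probability from time $t$ to time $t+1$ are as follows.

- From $a$ to $b$, the flow is $(\frac12-4\varepsilon)D_t-\beta\varepsilon v_t(b)$, which equals $\frac12(D_t-\beta\varepsilon)$.
- From $a$ to $c$, the flow is $\varepsilon/2$.
- From $h_j$ to $e_j$, the flow is $|\gamma_j|\lambda_j^t\varepsilon/2$. This follows from $v_0(e_j)=0$ and $v_{t+1}(e_j)=\lambda_jv_t(e_j)+|\gamma_j|\varepsilon/2+O(\varepsilon^2)$.

Consequently,

$$D_{t+1}=\frac\varepsilon2\Big(2\beta-1+\sum_j\gamma_j\lambda_j^t\Big)+O(\varepsilon^2),\qquad v_{t+1}(c)=\frac\varepsilon2(t+1)+O(\varepsilon^2).$$

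Because the signs of the $\gamma_j$ are fixed, $\psi(v_{t+1})$ is a polynomial in $(\varepsilon,\beta,\gamma)$, and it vanishes at $\varepsilon=0$. Thus $\Phi_t=2\psi(v_{t+1})/\varepsilon$ is also a polynomial. At $\varepsilon=0$, it equals the left side of (5).

The Jacobian of $(\Phi_0,\dots,\Phi_k)$ in $(\beta,\gamma)$ is therefore invertible at $\varepsilon=0$. By the implicit function theorem, for all small $\varepsilon>0$ there are parameters $(\beta,\gamma)$ with $\Phi_0=\dots=\Phi_k=0$, and they tend to $(\beta^\circ,\gamma^\circ)$ as $\varepsilon\to0$.

Since also $\psi(x)=0$, we have $\psi(v_t)=0$ for $t=0,\dots,m-2$. Induction using (7) gives

$$xM'^{\,t}=xM^t\qquad\text{for } t=0,\dots,m-1.$$

By Lemmas 2.1 and 5.3, when every expert sees the pair $\{a,b\}$, all reports of order at most $m$ agree under $\pi$ and $\pi'$.

**Step 4: the benchmark disagrees.** Set $\varepsilon=1/n$. Detailed balance shows that, as $n\to\infty$,

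$$\mu(a),\mu(b)\to\frac{\eta}{1+2\eta},\qquad\mu'(a),\mu'(b)\to\frac{2\eta}{1+4\eta}.$$

The profile in which everyone sees $\{a,b\}$ occurs only in states $a$ and $b$. Under $\pi$, its conditional probabilities in these states are $(2M(a,b))^n$ and $(2M(b,a))^n$, and likewise under $\pi'$. Their limits are:

| | State $a$ | State $b$ |
|---|---|---|
| $\pi$ | $e^{-8}$ | $e^{-8+2\beta^\circ}$ |
| $\pi'$ | $e^{-4}$ | $e^{-6+2\beta^\circ}$ |

Since $0<\beta^\circ<1$, state $b$ is best under $\pi$ and state $a$ is best under $\pi'$. Both margins converge to positive constants that depend only on $m$. Lemma 2.2(b) completes the proof. ∎

### D.4 Proof of Theorem 5.4

We first record a fact about Markov chains. Let $T$ be a stochastic matrix with a positive diagonal and $\mu T=\mu$. As $\mu$ has full support, every communicating class $C$ of $T$ is closed. Each class is also aperiodic. So $\nu=\lim_t x_1T^t$ exists, and it equals $x_1(C)\,\mu(\cdot\mid C)$ on each class $C$.

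Let $Z=\{\omega:\prod_ix_i(\omega)>0\}$. This set contains the true state with probability one. If $Z$ lies within a single class $C$, then $x_1(C)>0$, so $\nu$ is a positive multiple of $\mu$ on $Z$. By (1), substituting $\nu$ for $\mu$ then gives $p^*$ exactly.

**The case $n\ge m+1$.** The reports of the chains in $B$ are linearly independent, so $|B|\le m$. The set $B$ contains every nonempty prefix of each of its chains. Hence its chains have length at most $m$, and their extensions have order at most $m+1$.

At most $m$ experts occur as last entries, so the expert $j$ in step 2 exists. For every $I\in B$, the sequence $Ij$ is a chain. The stopping rule gives $x_IM_j=x_{Ij}\in V$. Therefore $V$ is invariant under $M_j$, and the reports determine $M_j$ on $V$. Since $x_1\in V$, they also determine $\nu$.

Any two states in $Z$ lie in the support of the realized forecast $x_j$. By Lemma 2.1, they communicate under $M_j$. The fact above, with $T=M_j$, shows that $\hat p=p^*$.

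**The case of arbitrary $n\ge2$.** Take $T=M_2M_1$. The vectors $x_1T^t$ for $t=0,\dots,m$ are reports of order at most $2m+1$. They are linearly dependent. The first dependence among them gives a $T$-invariant subspace containing $x_1$, together with the action of $T$ on it. For $\omega,\omega'\in Z$, we have $T(\omega,\omega')\ge M_2(\omega,\omega')M_1(\omega',\omega')>0$. The same fact applies. ∎

## E Missing Proofs in Section 6

### E.1 Proof of Theorem 6.1

We write $\lesssim$ for inequalities up to factors that depend only on $\Lambda$. For a function $\phi$ on $\Omega$, let $\operatorname{osc}\phi=\max\phi-\min\phi$, and let $(M_j\phi)(\omega)=\sum_{\omega'}M_j(\omega,\omega')\phi(\omega')$.

The likelihood ratio $\ell_i=x_i/\mu$ takes values in $[1/\Lambda,\Lambda]$. By reversibility, $(x_iM_j)/\mu=M_j\ell_i$. For a probability vector $w$, put

$$v=\sum_iw_i\ell_i,\qquad u=\sum_iw_i\,\frac{y_i}{\mu},\qquad\bar M=\frac1n\sum_jM_j.$$

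Then

$$u=\frac1{n-1}\sum_jM_j(v-w_j\ell_j)=\bar Mv+\frac1{n-1}\Big(\bar Mv-\sum_jw_jM_j\ell_j\Big).\tag{8}$$

In particular, $\|u-\bar Mv\|_\infty\le\Lambda/(n-1)$. The first term of $\Theta(w)$ equals $\|(v-u)/\ell_1\|_\infty$, which is within a factor $\Lambda$ of $\|v-u\|_\infty$. Let $\theta=\min_w\Theta(w)$, and note that $\theta\ge1/n$.

**Step 1: with probability at least $1-1/n$, $\theta\lesssim m\log n/n$.** Condition on the true state $a$. The vectors $Y_i=(\ell_i-1)/\ell_i(a)$ are independent and satisfy $\|Y_i\|_\infty\le\Lambda^2$. They have mean zero, because $\ell_i(a)$ is the density of $s_i$ in state $a$. By the minimax theorem,

$$\min_{t\in[1,3]^n}\Big\|\sum_it_iY_i\Big\|_\infty=\max_{\|\xi\|_1\le1}\sum_iZ_i(\xi),\qquad Z_i(\xi)=2\,\xi\cdot Y_i-|\xi\cdot Y_i|.\tag{9}$$

Fix $\xi$ and let $c=1/(9\Lambda^2)$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get

$$\mathbb E\,e^{cZ_i(\xi)}\le1-c\,\mathbb E|\xi\cdot Y_i|+9c^2\Lambda^2\,\mathbb E|\xi\cdot Y_i|=1.$$

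Hence $\Pr[\sum_iZ_i(\xi)>z]\le e^{-cz}$.

The unit $\ell_1$ ball has a $1/n$-net of size at most $(3n)^m$, and $\sum_iZ_i$ is $3n\Lambda^2$-Lipschitz in $\xi$. By a union bound, the value in (9) is $\lesssim m\log n$ with probability at least $1-1/n$.

On this event, take a minimizing $t$ and set $w_i\propto t_i/\ell_i(a)$. The normalizing sum is at least $n/\Lambda$. So $w_i\le3\Lambda^2/n$ and $\|v-1\|_\infty\lesssim m\log n/n$. By (8), $\|v-u\|_\infty\le\operatorname{osc}v+\Lambda/(n-1)$. This proves the claim.

**Step 2: the error in the log-odds.** Now let $w$ be the aggregator's choice. Lemma 2.1 gives $M_j(\omega,\omega')\ge\mu(\omega')/\Lambda$, so $\operatorname{osc}(\bar Mv)\le(1-1/\Lambda)\operatorname{osc}v$. Since $\|v-\bar Mv\|_\infty\le\Lambda\theta+\Lambda/(n-1)$, it follows that $\operatorname{osc}v\lesssim\theta$.

Fix states $a\ne b$ and define

$$h_j^2=\sum_s\Big(\sqrt{P_j(s\mid a)}-\sqrt{P_j(s\mid b)}\Big)^2,\qquad H_{ab}=\sum_jh_j^2.$$

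The total variation distance between $P_j(\cdot\mid a)$ and $P_j(\cdot\mid b)$ is at most $h_j$. Since $(M_j\phi)(\omega)=\mathbb E[x_j\cdot\phi\mid\omega]$, we have $|(M_j\phi)(a)-(M_j\phi)(b)|\le h_j\operatorname{osc}\phi$. Using (8) and $w_j\le\theta$,

$$|u(a)-u(b)|\le\frac1{n-1}\sum_jh_j(\operatorname{osc}v+\Lambda w_j)\lesssim\theta\sqrt{H_{ab}/n}.$$

We have $\hat p\propto p^*u^{1-n}$ and $u\ge1/\Lambda$. The log-odds of $a$ to $b$ under $\hat p$ and $p^*$ therefore differ by

$$\Delta_{ab}=(n-1)\Big|\log\frac{u(a)}{u(b)}\Big|\lesssim\theta\sqrt{nH_{ab}}.$$

On the event of Step 1, this gives $\Delta_{ab}\le\kappa\sqrt{H_{ab}}$ for all $a\neq b$, where $\kappa\lesssim m\log n/\sqrt n$ is deterministic.

**Step 3: the error in the posterior.** If $\kappa>1$, the theorem is trivial, so assume $\kappa\le1$. Using $\sqrt{\hat p(a)\hat p(b)}\le1/2$ for $a\ne b$,

$$\|\hat p-p^*\|_1\le\sum_{a\ne b}\big|\hat p(a)p^*(b)-\hat p(b)p^*(a)\big|\le\sum_{a\ne b}\sqrt{p^*(a)p^*(b)}\ \sinh\frac{\Delta_{ab}}2 .$$

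By conditional independence,

$$\mathbb E\sqrt{p^*(a)p^*(b)}=\sqrt{\mu(a)\mu(b)}\prod_j\Big(1-\frac{h_j^2}2\Big)\le\sqrt{\mu(a)\mu(b)}\ e^{-H_{ab}/2}.$$

For every $H\ge0$, convexity gives $e^{-H/2}\sinh(\kappa\sqrt H/2)\le\kappa\, e^{-H/2}\sinh(\sqrt H/2)\le\kappa$. Also, $\sum_{a,b}\sqrt{\mu(a)\mu(b)}\le m$. The event that Step 1 fails contributes at most $2/n$. Thus

$$\mathbb E\|\hat p-p^*\|_1\le m\kappa+\frac2n\lesssim\frac{m^2\log n}{\sqrt n}.$$

Lemma 2.2(a) gives the bound on the loss. ∎
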